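# Sharp constants and the $L^1$ endpoint for higher-order affine Sobolev inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bullion-Gauthier proved affine Sobolev inequalities of every order $s>0$, with unspecified constants, leaving open the case $p=1$, $s\in\{2,3,\dots\}$. We improve this theorem in two ways. For $p=2$ we find the best constant and all extremals, for each $s>1$ in all but finitely many dimensions, and for all $s$ in dimensions $3$ and $4$. We do the same in every dimension when $s$ is close to $1$ or the critical exponent is an even integer. We also prove the missing case $p=1$.

## 1. Introduction

Let $N\ge2$, and let $\sigma$ be the uniform probability measure on $\mathbb S^{N-1}$. For real-valued $f$, $s>0$ and $1\le p<\infty$, put

$$a_{s,p}(f,\xi)=\begin{cases}\|\partial_\xi^sf\|_p^p,& s\in\mathbb N,\\ \int_0^\infty t^{-sp-1}\|\Delta_{t\xi}^{\lfloor s\rfloor+1}f\|_p^p\,dt,& s\notin\mathbb N.\end{cases}$$

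The affine energy of $f$ is

$$\mathscr E_{s,p}(f)=|\mathbb S^{N-1}|^{1/p}\Big(\int a_{s,p}(f,\xi)^{-N/(sp)}\,d\sigma(\xi)\Big)^{-s/N}.$$

As in [5], $\dot W^{s,p}$ is the homogeneous Sobolev space with seminorm $|\cdot|_{W^{s,p}}$, and $\mathring W^{s,p}=\dot W^{s,p}\cap L^{Np/(N-sp)}$ for $sp<N$. The energy is $SL_N$-invariant and satisfies $\mathscr E_{s,p}(f)\le C|f|_{W^{s,p}}$ [5, §3]. The affine Sobolev inequality is

$$\|f\|_{Np/(N-sp)}\le K\,\mathscr E_{s,p}(f),\qquad f\in\mathring W^{s,p}.\tag{1.1}$$

### Known results

For $s=1$, (1.1) with its best constant is due to Zhang [24] and Lutwak–Yang–Zhang [18]. For $0<s<1$ it is due to Haddad and Ludwig [13]. Stability theorems with $s\le1$ appeared in 2026, for example [8, 9].

For $s>1$, Bullion-Gauthier [5, Theorem 1.1] proved (1.1) with some finite $K$, "possibly except when $s\ge2$ is an integer and $p=1$". The same exception appears in his Theorems 1.2, 1.7 and 1.8. Outside this case he later proved that extremals exist [6]. To my knowledge, the exceptional case has remained open, and neither the best constant nor the extremals were known for any $s>1$.

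### New results

Let $p=2$ and $1<s<N/2$, and write

$$\alpha=2s,\qquad\beta=N-\alpha,\qquad q=2N/\beta,\qquad\gamma=\int|\xi_1|^\alpha\,d\sigma .$$

We use the unitary Fourier transform. The space $\mathring W^{s,2}$ is $\dot H^s$, with $\|f\|_{\dot H^s}^2=\int|\eta|^\alpha|\hat f|^2$. Set

$$A_f(\xi)=\int_{\mathbb R^N}|\xi\cdot\eta|^\alpha|\hat f(\eta)|^2\,d\eta,\qquad E(f)=\frac1\gamma\Big(\int A_f^{-N/\alpha}\,d\sigma\Big)^{-\alpha/N}.$$

By Plancherel's theorem, $\mathscr E_{s,2}(f)^2=|\mathbb S^{N-1}|\,\gamma\,e_s\,E(f)$. Here $e_s=1$ for integer $s$, and $e_s=\int_0^\infty t^{-2s-1}|e^{it}-1|^{2\lfloor s\rfloor+2}dt$ otherwise. By Jensen's inequality, $E(f)\le\|f\|_{\dot H^s}^2$, with equality when $A_f$ is radial.

Lieb's theorem [17] states that

$$\|f\|_{\dot H^s}^2\ge S\|f\|_q^2,\qquad S=\frac{\Gamma(N/2+s)}{\Gamma(N/2-s)}\,|\mathbb S^N|^{2s/N}.\tag{1.2}$$

Equality holds exactly for multiples, translates and dilates of $(1+|x|^2)^{-\beta/2}$.

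**Theorem A.** *There are an absolute constant $s_0>1$ and, for each $s>1$, an integer $N_0(s)$ with the following property. Let $1<s<N/2$, and assume one of these conditions:*

- *(i) $N\ge N_0(s)$;*
- *(ii) $s\le s_0$;*
- *(iii) $N\le4$;*
- *(iv) $q$ is an even integer.*

*Then*

$$E(f)\ge S\|f\|_q^2\qquad\text{for all }f\in\dot H^s.\tag{1.3}$$

*Equality holds if and only if $f(x)=c\,(1+|Tx-y|^2)^{-(N-2s)/2}$ with $c\in\mathbb R$, $T\in GL_N$ and $y\in\mathbb R^N$.*

In these cases the best constant in (1.1) is therefore $K=(|\mathbb S^{N-1}|\gamma e_sS)^{-1/2}$. Together with [13, 18], this settles $p=2$ completely for $N\le4$. Condition (iv) includes $s=2$ with $N=5,6,8$.

**Theorem B.** *Let $N\ge2$ and let $k\ge2$ be an integer.*

*(a) If $k<N$, then (1.1) holds for $(s,p)=(k,1)$. More strongly, the Lorentz norm satisfies*

$$\|f\|_{L^{N/(N-k),1}}\le C\,\mathscr E_{k,1}(f),\qquad f\in\mathring W^{k,1}.$$

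*(b) If $0<\tau<k$, $1<r<\infty$ and $\tau-N/r=k-N$, then $\mathscr E_{\tau,r}(f)\le C\mathscr E_{k,1}(f)$ on $\dot W^{\tau,r}\cap\dot W^{k,1}$.*

*(c) If $f\in W^{k,1}$ is supported in $B(0,R)$, then $\|f\|_1^{1-1/N}|f|_{W^{k,1}}^{1/N}\le C_R\,\mathscr E_{k,1}(f)$.*

*(d) There are $f_n\in C_c^\infty$ with $\mathscr E_{2,1}(f_n)\to0$ and $\inf_{T\in SL_N}|f_n\circ T|_{W^{2,1}}\ge\frac12$.*

Parts (a)–(c) remove the exception from Theorems 1.1, 1.2, 1.7 and 1.8 of [5]. The method of [5] rests on the equivalence $\mathscr E_{s,p}(f)\approx\inf_T|f\circ T|_{W^{s,p}}$. Part (d) shows that this equivalence fails at the endpoint.

I expect (1.3) to hold for all $1<s<N/2$, but I do not prove this outside (i)–(iv). The numbers $N_0(s)$ and $s_0$ are not computed.

### Methods

Theorem B combines an Auerbach-type choice of basis with known estimates by pure derivatives.

Cases (i) and (ii) of Theorem A are the main part of the paper. We apply the second-variation test of Frank and Lieb [10] (see also Case [7]) to an anisotropic operator without conformal symmetry. We control the resulting error through the log-concave measure $e^{-A_f}d\xi$ in isotropic position. The use of the Brascamp–Lieb variance inequality there was suggested by work of Nakamura and Tsuji [20].

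Case (iii) uses Riesz rearrangement for anisotropic kernels, as in Haddad and Ludwig's affine Hardy–Littlewood–Sobolev inequality [13], together with a spectral estimate on the sphere. Case (iv) combines the Fourier rearrangement of Lenzmann and Sok [16] with centroid bodies, which were used for $s=1$ in [12].

## 2. Proof of Theorem B

For $f\in\dot W^{k,1}$ put

$$a(\xi)=\|\partial_\xi^kf\|_1,\qquad L=\{\xi\in\mathbb R^N:a(\xi)\le1\}.$$

The function $a$ is continuous, even and $k$-homogeneous. Polar coordinates give $\mathscr E_{k,1}(f)=c_{N,k}|L|^{-k/N}$.

**Lemma 2.1.** *There is $T\in SL_N$ such that $\sum_{j=1}^N\|\partial_j^k(f\circ T)\|_1\le C_{N,k}\,\mathscr E_{k,1}(f)$.*

*Proof.* If $a$ vanishes at some $\xi\ne0$, then $D^kf=0$ by [5, Lemma 2.12], and there is nothing to prove. Otherwise $L$ is a compact symmetric neighbourhood of $0$.

Choose $u_1,\dots,u_N\in L$ maximizing $d=\det(u_1,\dots,u_N)>0$. By Cramer's rule, $L\subset\sum_j[-1,1]u_j$, so $|L|\le2^Nd$. Define $T\in SL_N$ by $Te_j=d^{-1/N}u_j$. Then

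$$\|\partial_j^k(f\circ T)\|_1=d^{-k/N}a(u_j)\le2^k|L|^{-k/N}.\qquad\square$$

**Parts (a) and (b).** For $\varphi\in C_c^\infty$, $N\ge2$, and exponents as in (a) and (b) respectively, it is known that

$$\|\varphi\|_{L^{N/(N-k),1}}\le C\sum_j\|\partial_j^k\varphi\|_1,\qquad|\varphi|_{W^{\tau,r}}\le C\sum_j\|\partial_j^k\varphi\|_1.\tag{2.1}$$

The first estimate is due to Kolyada [15]; see also [4]. For $\tau\ge k-1$, the second is [23, Theorem 1.3 and §8], applied to the elliptic and canceling operator $(\partial_1^k,\dots,\partial_N^k)$. For this operator such estimates go back to Solonnikov and Kolyada. The case $\tau<k-1$ follows by the classical Sobolev embedding.

By [5, Lemma A.2], every $f\in\dot W^{k,1}$ is a limit of functions $\varphi_n\in C_c^\infty$ in the seminorm. Apply the classical Sobolev inequality, respectively the embedding [5, Theorem 4.2], to $f-\varphi_n$. This extends (2.1) to the spaces in (a) and (b).

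Now apply (2.1) to $f\circ T$, with $T$ from Lemma 2.1. Part (a) follows because $f$ and $f\circ T$ are equimeasurable. Part (b) follows from

$$\mathscr E_{\tau,r}(f)=\mathscr E_{\tau,r}(f\circ T)\le C|f\circ T|_{W^{\tau,r}}.$$

**Part (c).** Assume $f\neq0$. Let $a_0$ and $a_1=a(\xi_0)$ be the minimum and maximum of $a$ on the sphere. The one-dimensional Poincaré inequality gives $a_0\ge c_R\|f\|_1$, and polarization gives $a_1\ge c|f|_{W^{k,1}}$.

The homogeneous polynomial $Q(\xi)=\int\partial_\xi^kf\,\operatorname{sgn}(\partial_{\xi_0}^kf)\,dx$ satisfies $|Q|\le a$. On each line parallel to $\xi_0$ it has degree $k$ and leading coefficient $a_1$. A point of such a line with $|Q|\le1$ lies within $a_1^{-1/k}$ of one of the $k$ complex roots. So the line meets $L$ in length at most $2ka_1^{-1/k}$.

Since $L\subset\overline B(0,a_0^{-1/k})$, we obtain $|L|\le Ca_0^{-(N-1)/k}a_1^{-1/k}$. This gives (c).

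**Part (d).** Let $J=\operatorname{diag}(1,\dots,1,-1)$. Write $D^2f=hJ+B$, where $h=N^{-1}\operatorname{tr}(JD^2f)$. The operator $f\mapsto h$ is not a linear combination of the entries of $f\mapsto B$. By Ornstein's theorem [21], no estimate $\|h\|_1\le C\|B\|_1$ holds. Hence there are $f_n\in C_c^\infty$ with $\|h_n\|_1=1$ and $\|B_n\|_1\to0$.

Then $\|\partial_\xi^2f_n\|_1\to|J\xi\cdot\xi|$. Since $\int|J\xi\cdot\xi|^{-N/2}d\sigma=\infty$, Fatou's lemma gives $\mathscr E_{2,1}(f_n)\to0$.

On the other hand, every singular value of $D^2f_n$ is at least $|h_n|-\|B_n\|_{\rm op}$. So, uniformly in $T\in SL_N$,

$$|f_n\circ T|_{W^{2,1}}\ge\int|\det D^2f_n|^{1/N}\ge1-o(1).\qquad\square$$

## 3. The case $p=2$: reduction to minimizers

From now on $2<\alpha<N$. For $0\ne f\in\dot H^s$, let $\mu$ be the image of $|\eta|^\alpha|\hat f|^2d\eta$ under $\eta\mapsto\eta/|\eta|$. It is a nonzero, finite, absolutely continuous measure on the sphere, and

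$$A(\xi)=A_f(\xi)=\int|\xi\cdot\theta|^\alpha\,d\mu(\theta).$$

Thus $A$ is even, convex, $C^2$ and positive away from $0$. Moreover,

$$A_{f\circ T}=|\det T|^{-1}A_f\circ T,\qquad\int_{\mathbb R^N}e^{-A_f}=C_{N,\alpha}E(f)^{-N/\alpha}.\tag{3.1}$$

Hence $E(f)/\|f\|_q^2$ is invariant under invertible affine changes of variables and under multiplication by nonzero scalars. The maps

$$f\mapsto t^{\beta/2}f(t\,\cdot+y),\qquad t>0,\ y\in\mathbb R^N,\tag{3.2}$$

leave $\mu$ and $A_f$ unchanged.

Let $\mathbb E$ denote expectation for the random vector $\xi$ with density proportional to $e^{-A_f}$. Call $f$ *isotropic* if $\mathbb E\,\xi\otimes\xi=I$. By (3.1), this can be arranged by a linear change of variables and a scalar multiple.

For $C^1$ functions $\phi$ that are homogeneous of degree $d$, integration by parts gives

$$\mathbb E\nabla\phi=\mathbb E[\phi\nabla A],\qquad\alpha\,\mathbb E[A\phi]=(N+d)\,\mathbb E\phi.\tag{3.3}$$

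Define

$$m_f(\eta)=\mathbb E|\xi\cdot\eta|^\alpha,\qquad\mathcal B_f(\varphi)=\int m_f|\hat\varphi|^2=\mathbb EA_\varphi.$$

By (3.3), $\mathcal B_f(f)=N/\alpha$. We claim that

$$\mathcal B_f(\varphi)\ge\frac N\alpha\,\frac{E(\varphi)}{E(f)}\qquad\text{for all }\varphi\in\dot H^s.\tag{3.4}$$

By homogeneity we may assume $E(\varphi)=E(f)$. Then $\mathbb Ee^{A_f-A_\varphi}=1$ by (3.1), and Jensen's inequality gives $\mathbb EA_\varphi\ge\mathbb EA_f$, as claimed.

Let $S_*=\inf_{f\neq0}E(f)/\|f\|_q^2$, so that $S_*\le S$. The next lemma is a case of [6, Theorem 1.1]. We include a short proof by Lieb's method.

**Lemma 3.1.** *The infimum $S_*$ is attained.*

*Proof.* Take an isotropic minimizing sequence $(f_n)$. Jensen's inequality and the moment bounds for log-concave variables give $|\eta|^\alpha\le m_{f_n}(\eta)\le C|\eta|^\alpha$. Hence $(f_n)$ is bounded in $\dot H^s$. Along a subsequence, the convex functions $m_{f_n}$ converge uniformly on the sphere.

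Since $\mathbb P(|\xi|^2\le2N)\ge\frac12$, we have $\int e^{-A_{f_n}}\le2|B(0,\sqrt{2N})|$. So $E(f_n)$, and therefore $\|f_n\|_q$, is bounded away from $0$.

By Gérard's theorem [11], a bounded sequence in $\dot H^s$ that does not tend to $0$ in $L^q$ has a nonzero weak limit point after transformations (3.2). We may thus assume $f_n\to f\ne0$ weakly and almost everywhere. Then

$$N/\alpha=\mathcal B_{f_n}(f_n)=\mathcal B_{f_n}(f)+\mathcal B_{f_n}(f_n-f)+o(1).$$

By (3.4), $E(f_n)\ge E(f)+S_*\|f_n-f\|_q^2+o(1)$. The Brezis–Lieb lemma and $q>2$ give $\|f_n\|_q^2\le\|f\|_q^2+\|f_n-f\|_q^2+o(1)$. Therefore $E(f)\le S_*\|f\|_q^2$. $\square$

Call $f$ *round* if $A_{f\circ T}$ is radial for some $T\in GL_N$. If a minimizer $f$ is round, then $E(f\circ T)=\|f\circ T\|_{\dot H^s}^2$. Hence $S_*=S$, and $f\circ T$ is an extremal of (1.2). Conversely, the functions listed in Theorem A give equality in (1.3), by affine invariance.

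To prove Theorem A, it therefore suffices to show that **every minimizer is round**.

## 4. A criterion from the second variation

Let $f$ be an isotropic minimizer, and write $m=m_f$ and $\mathcal B=\mathcal B_f$. The function $m$ is $C^2$ and $\alpha$-homogeneous. Define

$$M=(\Delta m)I-2D^2m,\qquad Z(\eta)=M\eta-\beta\nabla m=(\Delta m)\,\eta-(N+\alpha-2)\nabla m.$$

**Lemma 4.1.** *There is $R\in L^2(|\eta|^{\alpha-2}d\eta;\mathbb C^N)$ such that, with $F=\hat f$,*

$$\int\Big(MR\cdot\bar R-2\operatorname{Re}(\bar F\,Z\cdot R)+|F|^2\,Z\cdot\eta\Big)\,d\eta\le0.\tag{4.1}$$

*Proof.* Let

$$\omega_j=\frac{2x_j}{1+|x|^2}\quad(1\le j\le N),\qquad\omega_{N+1}=\frac{1-|x|^2}{1+|x|^2},$$

so that $\sum_j\omega_j^2=1$.

*Step 1: two identities.* Keep $m$ fixed, and for the moment let $f$ be any Schwartz function. Let $u$ be the Fourier transform of $f/(1+|x|^2)$. Then

$$F=u-\Delta u,\qquad\widehat{\omega_jf}=2i\,\partial_ju\quad(j\le N),\qquad\widehat{\omega_{N+1}f}=u+\Delta u.$$

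Thus $\sum_j|\widehat{\omega_jf}|^2=|F|^2+2\Delta|u|^2$, and

$$\sum_j\int m|\widehat{\omega_jf}|^2=\int m|F|^2+2\int(\Delta m)|u|^2.\tag{4.2}$$

Integration by parts also gives

$$2\operatorname{Re}\int\bar u\,\nabla m\cdot\nabla u=-\int(\Delta m)|u|^2,\qquad2\operatorname{Re}\int\Delta\bar u\,\nabla m\cdot\nabla u=\int M\nabla u\cdot\nabla\bar u.$$

Subtracting, we get

$$\int(\Delta m)|u|^2+\int M\nabla u\cdot\nabla\bar u=-2\operatorname{Re}\int\bar F\,\nabla m\cdot\nabla u.\tag{4.3}$$

Both identities also hold with $|\eta|^\alpha$ in place of $m$. In that case $M\ge\alpha\beta|\eta|^{\alpha-2}I$, so (4.3) and Cauchy–Schwarz give

$$\int|\eta|^{\alpha-2}(|u|^2+|\nabla u|^2)\le C\|f\|_{\dot H^s}^2.$$

Then (4.2) shows that multiplication by $\omega_j$ is bounded on $\dot H^s$. By density, (4.2) and (4.3) hold for our $m$ and all $f\in\dot H^s$, with $u$ and $\nabla u$ understood as limits in $L^2(|\eta|^{\alpha-2}d\eta)$.

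*Step 2: the second variation.* Return to the minimizer $f$. By Hersch's centre-of-mass lemma (see [10]), after a transformation (3.2) we have $\int\omega_j|f|^q=0$ for all $j$. Here we use that each Möbius map of $\mathbb S^N$ is a translation and dilation of $\mathbb R^N$ followed by an isometry of $\mathbb S^N$.

By (3.4) and minimality, $\mathcal B(\varphi)\ge\mathcal B(f)\|\varphi\|_q^2/\|f\|_q^2$ for all $\varphi$. Take $\varphi=(1\pm\varepsilon\omega_j)f$ and expand to second order in $\varepsilon$:

$$\mathcal B(\omega_jf)\ge(q-1)\,\mathcal B(f)\,\frac{\int\omega_j^2|f|^q}{\int|f|^q}.$$

Sum over $j$, and use (4.2) and $q-2=2\alpha/\beta$. This gives $\alpha\int m|F|^2\le\beta\int(\Delta m)|u|^2$. By (4.3),

$$\int\Big(\alpha\beta\,m|F|^2+2\beta^2\operatorname{Re}(\bar F\,\nabla m\cdot\nabla u)+\beta^2M\nabla u\cdot\nabla\bar u\Big)\le0.$$

Substitute $\beta\nabla u=R-\eta F$ and use $\eta\cdot\nabla m=\alpha m$. The result is (4.1). Finally, the existence of such an $R$ is invariant under (3.2), since $R$ can be modulated and dilated together with $\eta F$. $\square$

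For $\theta\in\mathbb S^{N-1}$ write $t=\xi\cdot\theta$, and set

$$g(t)=\alpha|t|^{\alpha-2}t,\qquad a(\theta)=\mathbb E\,g'(t)>0,\qquad H_{\psi,b}(\xi)=\int\psi(\xi\cdot\theta)\,b(\theta)\,d\mu(\theta).$$

Differentiating $A$ and $m$ twice gives

$$D^2A(\xi)=\int g'(t)\,\theta\otimes\theta\,d\mu,\qquad M(\theta)=\mathbb E\big[g'(t)\,(|\xi|^2I-2\xi\otimes\xi)\big].\tag{4.4}$$

**Proposition 4.2.** *Let $f$ be an isotropic minimizer. Suppose there are $0<\Lambda<\lambda$ such that:*

- *(H1) $M(\theta)\ge\lambda\,a(\theta)I$ for all $\theta\in\mathbb S^{N-1}$;*
- *(H2) for each real $b\in L^2(\mu)$ there is a linear function $\ell$ with $\mathbb E\big[|\xi|^2(H_{g,b}-\ell)^2\big]\le\Lambda\int ab^2\,d\mu$.*

*Then $A_f$ is radial.*

*Proof.* Put $v=|\xi|^2\nabla A-\alpha A\,\xi$. This is $|\xi|^2$ times the component of $\nabla A$ orthogonal to $\xi$. By (3.3),

$$\Delta m(\theta)\,\theta=\mathbb E\big[|\xi|^2\nabla_\xi\,g(t)\big]=\mathbb E\big[g(t)(|\xi|^2\nabla A-2\xi)\big].$$

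Also $\nabla m(\theta)=\mathbb E[g(t)\xi]$, and $\alpha\,\mathbb E[A\,g(t)\xi]=(N+\alpha)\,\mathbb E[g(t)\xi]$. Hence

$$Z(\theta)=\mathbb E[g(t)\,v].\tag{4.5}$$

Since $\nabla A=\int g(t)\,\theta\,d\mu$, it follows that

$$D:=\int Z\cdot\theta\,d\mu=\mathbb E[\nabla A\cdot v]=\mathbb E\frac{|v|^2}{|\xi|^2}.$$

By (3.3) and isotropy, $v$ is orthogonal to linear functions:

$$\mathbb E[\xi\otimes v]=\mathbb E\big[|\xi|^2I+2\,\xi\otimes\xi-(N+2)\,\xi\otimes\xi\big]=0.\tag{4.6}$$

Let $Y=\int|Z|^2a^{-1}d\mu$. Using (H1) and completing the square in (4.1), we get $D\le Y/\lambda$.

Now apply (H2) to $b_i=Z_i/a$ for $i=1,\dots,N$. By (4.5), (4.6) and Cauchy–Schwarz,

$$Y=\sum_i\mathbb E\big[(H_{g,b_i}-\ell_i)\,v_i\big]\le(\Lambda Y)^{1/2}D^{1/2}.$$

Thus $\lambda D\le Y\le\Lambda D$, which forces $D=0$. So $v=0$, and $A$ is radial. $\square$

## 5. Proof of Theorem A in cases (i) and (ii)

We verify (H1) and (H2) for every isotropic $f$. In this section $\|\cdot\|_p$ is the $L^p$ norm with respect to the law of $\xi$, which is even, isotropic and log-concave.

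Each marginal $t=\xi\cdot\theta$ has a log-concave density of variance $1$. This density is bounded by $\min(1,Ce^{-c|t|})$, with absolute constants. In particular,

$$\mathbb P(|t|\le\varepsilon)\le2\varepsilon,\qquad\big\||\xi|^2\big\|_2\le CN.$$

We use two variance inequalities for odd, locally Lipschitz functions $H$ of polynomial growth:

$$\mathbb EH^2\le\mathbb E\big[(D^2A)^{-1}\nabla H\cdot\nabla H\big],\qquad\mathbb EH^2\le P\,\mathbb E|\nabla H|^2.\tag{5.1}$$

The first is the Brascamp–Lieb inequality [2]. The Hessian $D^2A$ is positive definite away from $0$, and the origin is handled by adding $\varepsilon|\xi|^2$ to $A$ and letting $\varepsilon\to0$.

The second is the Poincaré inequality $\operatorname{Var}H\le P\,\mathbb E|\nabla H|^2$. By Klartag's theorem [14], it holds for all isotropic log-concave measures with $P=C\log N\ge1$. It also gives $\big\||\xi|^2-N\big\|_2\le2\sqrt{PN}$.

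Let $\kappa$ be the largest eigenvalue of $\int\theta\otimes\theta\,d\mu$.

**Lemma 5.1.** *Let $\psi$ be odd, continuous and piecewise $C^1$, with $\psi'$ of polynomial growth. Let $W$ be either $\psi'^2/g'$ or $P\kappa\,\psi'^2$. Then*

$$\mathbb EH_{\psi,b}^2\le\int\mathbb E[W(t)]\,b^2\,d\mu,\qquad\|H_{\psi,b}\|_4^2\le4\sup_\theta\|W(t)\|_2\int b^2\,d\mu.$$

*Proof.* The function $H=H_{\psi,b}$ is odd, and $\nabla H=\int\psi'(t)\,b\,\theta\,d\mu$. By Cauchy–Schwarz and (4.4), for each $y\in\mathbb R^N$,

$$(y\cdot\nabla H)^2\le(D^2A\,y\cdot y)\int\frac{\psi'^2}{g'}\,b^2d\mu,\qquad(y\cdot\nabla H)^2\le\kappa|y|^2\int\psi'^2b^2d\mu.$$

So in each inequality of (5.1), the right-hand integrand is at most $V=\int W(t)b^2d\mu$ for the corresponding $W$. This proves the first bound.

Applying (5.1) to $H|H|$ gives $\mathbb EH^4\le4\,\mathbb E[H^2V]$, so $\|H\|_4^2\le4\|V\|_2$. Minkowski's inequality gives the second bound. $\square$

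### Case (ii)

Let $\alpha\downarrow2$. By the density bound and dominated convergence,

$$\|g'(t)-2\|_2\to0,\qquad\big\|(g'(t)-2)^2/g'(t)\big\|_2\to0,$$

uniformly in $N$, $f$ and $\theta$. For the domination near $0$, note that $g'(t)^{-2}\le|t|^{-1/2}$ when $\alpha\le9/4$ and $|t|\le1$.

Thus $a=2+o(1)$. The matrix $|\xi|^2I-2\xi\otimes\xi$ has norm $|\xi|^2$ and mean $(N-2)I$. So (4.4) gives

$$M\ge\big(2(N-2)-o(1)N\big)I.$$

Since $N\ge3$, (H1) holds with $\lambda=N/4$ for $\alpha$ near $2$.

Take $\psi(t)=g(t)-2t$. Then $H_{\psi,b}$ differs from $H_{g,b}$ by a linear function. Lemma 5.1 with $W=\psi'^2/g'$ gives

$$\mathbb E\big[|\xi|^2H_{\psi,b}^2\big]\le CN\|H_{\psi,b}\|_4^2\le o(1)\,N\int ab^2\,d\mu.$$

So (H2) holds with $\Lambda=N/8$ once $\alpha-2$ is below an absolute constant. Proposition 4.2 applies. $\square$

### Case (i)

Fix $\alpha>2$ and let $N\to\infty$. The constants $c,C>0$ now depend only on $\alpha$, and all $o(\cdot)$ terms are uniform in $f$ and $b$. The density bound gives $c\le a(\theta)\le C$.

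*Step 1: (H1).* By (4.4), for a unit vector $e$,

$$Me\cdot e=Na+\mathbb E\big[g'(t)(|\xi|^2-N)\big]-2\,\mathbb E\big[g'(t)(\xi\cdot e)^2\big]\ge Na-C\sqrt{PN}.$$

So (H1) holds with

$$\lambda=N\big(1-C\sqrt{P/N}\big).\tag{5.2}$$

*Step 2: $\kappa\le CP^{\alpha-2}$.* Let $e$ be a unit eigenvector for $\kappa$, and put $b=\theta\cdot e$. Then $\int b^2d\mu=\kappa$ and $H_{\mathrm{id},b}=\kappa\,\xi\cdot e$, which has $L^2$ norm $\kappa$.

Let $\varepsilon_0=1/(8P)$. Write $t=\phi_1(t)+\phi_2(t)$, where $\phi_2(t)=\max(-\varepsilon_0,\min(t,\varepsilon_0))$. Apply Lemma 5.1 to $\phi_1$ with the first choice of $W$, and to $\phi_2$ with the second:

$$\kappa\le\|H_{\phi_1,b}\|_2+\|H_{\phi_2,b}\|_2\le\Big(\frac{\kappa}{g'(\varepsilon_0)}\Big)^{1/2}+(2P\varepsilon_0)^{1/2}\kappa.$$

The last term is $\kappa/2$. Hence $\kappa\le4/g'(\varepsilon_0)\le CP^{\alpha-2}$.

*Step 3: (H2).* Put

$$\varepsilon=N^{-1/(4(\alpha-2))},\qquad\delta=g'(\varepsilon)=\alpha(\alpha-1)N^{-1/4}.$$

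Write $g(t)-\delta t=\psi_1(t)-\psi_2(t)$, where $\psi_1,\psi_2$ are odd and

$$\psi_1'=(g'-\delta)_+,\qquad\psi_2'=(\delta-g')_+\le\delta\,\mathbf 1_{\{|t|\le\varepsilon\}}.$$

Normalize $\int ab^2d\mu=1$, so that $c\le\int b^2d\mu\le C$. Let $H_i=H_{\psi_i,b}$. Then $H_1-H_2$ differs from $H_{g,b}$ by a linear function.

We have $\psi_1'^2/g'\le(g'-\delta)_+$. For large $N$,

$$\mathbb E(g'(t)-\delta)_+\le a-\delta\,\mathbb P(|t|\ge\varepsilon)\le a-\delta/2.$$

Lemma 5.1 with the first choice of $W$ gives $\mathbb EH_1^2\le1-c\delta$ and $\|H_1\|_4^2\le C$. Therefore

$$\frac1N\,\mathbb E\big[|\xi|^2H_1^2\big]\le\mathbb EH_1^2+\frac1N\big\||\xi|^2-N\big\|_2\,\|H_1\|_4^2\le1-c\delta+C\sqrt{P/N}.$$

Lemma 5.1 with the second choice of $W$, together with Step 2, gives

$$\frac1N\,\mathbb E\big[|\xi|^2H_2^2\big]\le C\|H_2\|_4^2\le CP^{\alpha-1}\delta^2\sqrt\varepsilon=o(\delta^2).$$

Since $\sqrt{P/N}=o(\delta)$, the triangle inequality yields (H2) with

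$$\Lambda=N\big(1-c\delta+o(\delta)\big).$$

By (5.2), $\lambda=N(1-o(\delta))$. Thus $\Lambda<\lambda$ for all $N\ge N_0(s)$, and Proposition 4.2 applies. $\square$

## 6. Proof of Theorem A in cases (iii) and (iv)

Norms of functions on the sphere are now taken with respect to $\sigma$. Put $\rho=\alpha/N$ and $r=1/(1+\rho)$.

**Lemma 6.1.** *Let $m$ be even, $\alpha$-homogeneous, and continuous and positive on the sphere. Then*

$$S\|\varphi\|_q^2\le\|1/m\|_{L^\nu(\sigma)}\int m|\hat\varphi|^2,\qquad\varphi\in\dot H^s,$$

*in each of the following cases:*

- *(a) $q$ is an even integer and $\nu=1/\rho$;*
- *(b) $\alpha>N/2$ and $\nu=2$.*

*Proof.* (a) By density, assume $\hat\varphi$ is bounded with compact support. Let $\widehat{\varphi^\#}$ be the symmetric decreasing rearrangement of $|\hat\varphi|$.

Up to a constant, $\|\varphi\|_q^q$ is the $q$-fold convolution of $\hat\varphi$ evaluated at $0$. The Brascamp–Lieb–Luttinger inequality [3] therefore gives $\|\varphi\|_q\le\|\varphi^\#\|_q$.

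The symmetric increasing rearrangement of $m$ is $|\eta|^\alpha/\|1/m\|_{1/\rho}$. The Hardy–Littlewood rearrangement inequality then gives $\|\varphi^\#\|_{\dot H^s}^2\le\|1/m\|_{1/\rho}\int m|\hat\varphi|^2$. Now apply (1.2) to $\varphi^\#$.

(b) It suffices to prove, for real Schwartz functions $h$ and even continuous $\phi$ on the sphere, that

$$\int\phi(\eta/|\eta|)\,|\eta|^{-\alpha}|\hat h|^2\le S^{-1}\|\phi\|_2\,\|h\|_{q'}^2.\tag{6.1}$$

Indeed, we then take $\phi=1/m$ and use $|\int\varphi h|^2\le\int m|\hat\varphi|^2\int m^{-1}|\hat h|^2$.

By uniform approximation, assume $\phi=\sum_jY_{2j}$ is a finite sum of spherical harmonics of degrees $2j$. Write $(x)_j=x(x+1)\cdots(x+j-1)$. By the formula for the Fourier transform of a homogeneous function [22, Ch. IV, §4], the left side of (6.1) equals

$$c_{N,\alpha}\iint G\Big(\frac{x-y}{|x-y|}\Big)\frac{h(x)h(y)}{|x-y|^\beta}\,dx\,dy,\qquad G=\sum_j(-1)^j\frac{(\beta/2)_j}{(\alpha/2)_j}\,Y_{2j}.$$

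The symmetric decreasing rearrangement of $|G(x/|x|)|\,|x|^{-\beta}$ is $\|G\|_{N/\beta}|x|^{-\beta}$. By Riesz's rearrangement inequality and the dual form of (1.2), the last expression is at most $S^{-1}\|G\|_{N/\beta}\|h\|_{q'}^2$.

It remains to show $\|G\|_{N/\beta}\le\|\phi\|_2$. Beckner's inequality [1] on $\mathbb S^d$ states that

$$\|G\|_p^2\le\sum_l\frac{(d/p')_l}{(d/p)_l}\,\|G_l\|_2^2,\qquad2<p<\infty,$$

where $G_l$ is the component of degree $l$. Take $d=N-1$ and $p=N/\beta$, and put $\bar\rho=1-\rho$. The resulting coefficient of $\|Y_{2j}\|_2^2$ is the product over $0\le i<j$ of

$$\frac{(x-\rho)(x+\bar\rho)/x^2}{(y-\bar\rho)(y+\rho)/y^2},\qquad x=\alpha+2i,\quad y=\beta+2i.$$

In each factor, the denominator minus the numerator equals

$$\Big(\frac1x+\frac1y\Big)(\rho-\bar\rho)\Big(1-\frac{\alpha\beta}{Nxy}\Big)\ge0.$$

So each coefficient is at most $1$. $\square$

Let $f$ be a minimizer. Let $w$ be the multiple of $A_f^{-1-1/\rho}$ on the sphere with $\int w\,d\sigma=1$. Set

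$$m(\eta)=\mathcal Cw(\eta):=\frac1\gamma\int|\xi\cdot\eta|^\alpha w(\xi)\,d\sigma(\xi).$$

The definitions give $\int m|\hat f|^2=\|w\|_rE(f)$. Since $E(f)\le S\|f\|_q^2$, Lemma 6.1 yields

$$\|w\|_r\,\|1/m\|_\nu\ge1.\tag{6.2}$$

### Case (iv)

The theorem of Lutwak and Zhang [19] states that $|L|\,|\Gamma_\alpha^*L|\le|B^N|^2$ for every star body $L$, with equality only for origin-centred ellipsoids. Here $\Gamma_\alpha^*L$ is the polar $L_\alpha$ centroid body, normalized so that $\Gamma_\alpha^*B^N=B^N$.

For the body $L$ with radial function $w^{1/(N+\alpha)}$, this reads $\|w\|_r\|1/\mathcal Cw\|_{1/\rho}\le1$. By (6.2), equality holds, so $L$ is an ellipsoid. Since $L$ is a dilate of $\{A_f\le1\}$, the minimizer $f$ is round. $\square$

### Case (iii)

Here $N\in\{3,4\}$ and $2<\alpha<N$. Thus $\frac12<\rho<1$, and (6.2) holds with $\nu=2$.

*Step 1: position.* The function $T\mapsto\mathbb E|T\xi|^\alpha$ is coercive on $SL_N$. After a linear change of variables, it is minimal at $T=I$. Then $\mathbb E[|\xi|^{\alpha-2}\xi\otimes\xi]$ is a multiple of $I$. In polar coordinates this says

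$$\int w\,\xi\otimes\xi\,d\sigma=I/N.$$

So $w$ has no spherical harmonic component of degree $2$.

Since $\alpha\le4$, we have $\gamma\le\big(\frac3{N(N+2)}\big)^{\alpha/4}$. Jensen's inequality then gives, on the sphere,

$$m\ge\gamma^{-1}N^{-\alpha/2}\ge\Big(\frac{N+2}{3N}\Big)^{\alpha/4}\ge\frac12.$$

We also have $\int m\,d\sigma=1$ and $m^{-2}=1-2(m-1)+(m-1)^2(1+2m)/m^2$. Hence

$$\|1/m\|_2^2\le1+8\|m-1\|_2^2.\tag{6.3}$$

*Step 2: the spectrum of $\mathcal C$.* By the Funk–Hecke formula, $\mathcal C$ acts on harmonics of degree $2j$ as multiplication by

$$c_j=\prod_{i=0}^{j-1}\frac{\alpha-2i}{N+\alpha+2i}.$$

We have $0<c_2\le\rho/10$. For $N=4$ the upper bound is $(4-\alpha)(26-\alpha)\ge0$, and for $N=3$ it is $\alpha^2-22\alpha+75\ge0$.

For $j\ge2$,

$$\frac{(2j+3)|c_{j+1}|}{(2j+1)|c_j|}\le\frac{2j+3}{2j+1}\cdot\frac{2j-2}{2j+5}\le\frac{j-1}{j+1}.$$

Hence $(2j+1)|c_j|\le10c_2/(j(j-1))$. The harmonics of degree $2j$ form a space of dimension $d_j\le(2j+1)^2$, so

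$$\sum_{j\ge2}d_jc_j^2\le100\Big(\frac{\pi^2}3-3\Big)c_2^2\le32\,c_2^2.$$

Let $\mathcal C_0$ equal $\mathcal C$ on even degrees at least $4$, and vanish on all other degrees. Then $m-1=\mathcal C_0w$. The projection onto degree $2j$ has norm $\sqrt{d_j}$ from $L^1$ to $L^2$. Therefore

$$\|\mathcal C_0\|_{L^2\to L^2}\le c_2,\qquad\|\mathcal C_0\|_{L^1\to L^2}\le\sqrt{32}\,c_2.$$

*Step 3: conclusion.* Write $\sqrt w=\cos\vartheta+\psi$, where $\int\psi\,d\sigma=0$, $\|\psi\|_2=\sin\vartheta$ and $0\le\vartheta<\pi/2$. Then $m-1=2\cos\vartheta\,\mathcal C_0\psi+\mathcal C_0(\psi^2)$, so

$$\|m-1\|_2\le c_2\big(2\cos\vartheta\sin\vartheta+\sqrt{32}\sin^2\vartheta\big)=c_2\tan\vartheta\,\big(1+\cos2\vartheta+\sqrt8\sin2\vartheta\big)\le4c_2\tan\vartheta.$$

By (6.3) and $c_2\le\rho/10$,

$$\|1/m\|_2^2\le1+1.28\,\rho^2\tan^2\vartheta.$$

Hölder's inequality gives $\|w\|_r\le\|w\|_{1/2}^\rho\|w\|_1^{1-\rho}=(\cos\vartheta)^{2\rho}$. Since $2\rho\ge1$,

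$$\|w\|_r^{-2}\ge(1+\tan^2\vartheta)^{2\rho}\ge1+2\rho\tan^2\vartheta.$$

As $1.28\rho^2<2\rho$, these two bounds are compatible with (6.2) only if $\vartheta=0$. Hence $w=1$, and $f$ is round. This completes the proof of Theorem A. $\square$
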